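\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\mathsf d}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The Gao--Li--Peng--Sun conjecture]
  {A proof of the Gao--Li--Peng--Sun conjecture\\ on subsequence sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a zero-sum-free sequence of length $\exp(G)+k$ over a finite
abelian group $G$ has at least $(k+2)\exp(G)-1$ nonzero subsequence sums.
This was conjectured by Gao, Li, Peng, and Sun, and was recently established
for groups of rank two by Peng, Wang, and Zeng.
\end{abstract}

\maketitle

\section{Background and motivation}

A sequence over a finite abelian group $G$ is \emph{zero-sum-free} if no
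nonempty subsequence adds up to $0$. How few subsequence sums can such a
sequence have? For sequences without repeated terms, the question goes back
to Eggleton and Erd\H os~\cite{ee}. For general sequences, Gao and
Leader~\cite{gl} introduced the function $f_G(n)$, the least number of
nonzero subsequence sums of a zero-sum-free sequence of length $n$ over $G$.

Partial sums show that $f_G(n)\ge n$. For $n<\exp(G)$, equality is attained
by repeating an element of the largest order. Longer sequences must use a
second element. Write $G=C_{n_1}\oplus\dotsb\oplus C_{n_r}$ with
$1<n_1\mid\dotsb\mid n_r$ and $r\ge2$, and let $e_i$ generate the $i$th
summand. If $0\le k\le n_{r-1}-2$, then $n_r-1$ copies of $e_r$ and $k+1$
copies of $e_{r-1}$ form a zero-sum-free sequence with $(k+2)n_r-1$ nonzero
subsequence sums. In 1999, Bollob\'as and Leader~\cite[Conjecture~6]{bl}
conjectured that this construction is optimal for $G=C_m\oplus C_m$. In 2008,
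Gao, Li, Peng, and Sun~\cite[Conjecture~6.2]{glps} extended the conjecture to
all groups:
\begin{equation}\label{e:conj}
  f_G(n_r+k)=(k+2)n_r-1,\qquad 0\le k\le n_{r-1}-2.
\end{equation}

The case $k=0$ of~\eqref{e:conj} is a theorem of Sun~\cite{sun}, the case
$k=1$ is settled in~\cite{glps}, and the case $k=2$ is due to
Yuan~\cite{yuan}, who built on the work of Pixton~\cite{pix}. Very recently,
Peng, Wang, and Zeng~\cite{pwz} proved~\eqref{e:conj} for $r=2$ and all $k$,
thereby confirming the conjecture of Bollob\'as and Leader. Their argument
uses the value of the Davenport constant in rank two, and precise results on
short zero-sum subsequences in the plane $\F_p^2$. Neither is available in
general in higher rank.

\section{The main result}

We write $\Sigma(\alpha)$ for the set of subsequence sums of a sequence
$\alpha$, with the empty sum included.

\begin{theorem}\label{t:main}
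Let $\alpha$ be a zero-sum-free sequence of length $n$ over a finite abelian
group $G$. Then, for every integer $x\ge\exp(G)$,
  $$ |\Sigma(\alpha)|\ge x(n+2-x). $$
\end{theorem}

Taking $x=\exp(G)$ and recalling the construction above, we obtain

\begin{corollary}
The equality~\eqref{e:conj} holds for every finite abelian group of rank
$r\ge2$.
\end{corollary}

\begin{remark}
In high rank, zero-sum-free sequences can be much longer than those appearing
in~\eqref{e:conj}. If $n\ge2\exp(G)-2$, then the choice
$x=\lceil(n+2)/2\rceil$ gives
$|\Sigma(\alpha)|\ge\lfloor(n+2)^2/4\rfloor$.
\end{remark}

\begin{remark}
Theorem~\ref{t:main} contains the rank-two estimate of the
preprint~\cite{pwz}. For a longest zero-sum-free sequence it becomes, up to
rounding, the bound of Bhowmik and Schlage-Puchta~\cite{bsp} for the Davenport
constant. Both results are used in the proof; we do not reprove them.
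\end{remark}

The argument runs as follows. Put $\kappa:=n+2-x$. In a minimal
counterexample, every proper subgroup misses at least $\kappa-1$ terms. For
sequences with this property, an isoperimetric inequality yields the required
bound unless $|G|\le\kappa n$. In the remaining situation the group is small
compared to the sequence, and we count the sums in each coset of $pG$, for a
suitable prime $p$. The inequality $|G|\le\kappa n$ forces $\kappa$ to be
large, so that the cosets have short representations on average. When the rank
is at least three, elementary estimates for the number of disjoint zero sums
in $G/pG$ then suffice.

Sections~\ref{s:not} and~\ref{s:facts} contain the notation and the quoted
results. The isoperimetric part of the argument occupies
Sections~\ref{s:iso} and~\ref{s:spread}. Zero sums in vector spaces are
treated in Section~\ref{s:vs}, and the proof is completed in
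Section~\ref{s:proof}.

\section{Notation}\label{s:not}

All groups are finite and abelian. Sequences are finite and unordered, and
their concatenation is written as a product. The length and the sum of a
sequence $\alpha$ are denoted by $|\alpha|$ and $\sigma(\alpha)$. Terms are
always counted with multiplicity. The largest length of a zero-sum-free
sequence over $G$ is denoted by $\dd(G)$, so that $\dd(G)+1$ is the Davenport
constant.

For $A\subseteq G$ and $g\in G$, we let
  $$ \partial_A(g):=|(A+g)\setminus A|. $$
This quantity does not change if $A$ is translated or replaced with its
complement. A coset is \emph{empty} if it is disjoint from $A$, \emph{full} if
it is contained in $A$, and \emph{mixed} otherwise.

\section{Basic facts}\label{s:facts}

\begin{lemma}[{\cite[Theorem~1.2]{pwz}}]\label{l:pwz}
If $a\mid b$ and $\alpha$ is a zero-sum-free sequence of length $n$ over
$C_a\oplus C_b$, then $|\Sigma(\alpha)|\ge b(n+2-b)$.
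\end{lemma}

Here $b(n+2-b)\le ab$, whence $n+2\le2b$. Thus $x(n+2-x)$ decreases for
$x\ge b$, and Theorem~\ref{t:main} holds for groups of rank at most two.

\begin{lemma}[\cite{bsp}]\label{l:bsp}
We have $\dd(G)+2\le\exp(G)+|G|/\exp(G)$ if $\exp(G)\ge\sqrt{|G|}$, and
$\dd(G)+2\le2\sqrt{|G|}$ otherwise. Equivalently,
  $$ |G|\ge y(\dd(G)+2-y)\quad\text{for all real } y\ge\exp(G). $$
\end{lemma}

A nonempty zero-sum sequence over $\F_p^r$ will be called a \emph{block}; the
block is \emph{short} if its length is at most $p$.

\begin{lemma}\label{l:known}
Let $p$ be a prime.
\begin{itemize}
\item[(i)] $\dd(\F_p^r)=r(p-1)$ \textup{(\cite{ols})}.
\item[(ii)] $\dd(C_2^3\oplus C_{2m})=2m+2$ for all $m\ge1$
  \textup{(\cite{baa,veb})}.
\item[(iii)] A sequence over $\F_p^2$ without short blocks has at most $3p-3$
  terms \textup{(\cite{ols})}. In the case of equality it consists of three
  vectors, each repeated $p-1$ times \textup{(\cite{gg,rei})}.
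\item[(iv)] A sequence without short blocks has at most $16$ terms over
  $\F_3^3$, at most $32$ terms over $\F_5^3$, and at most $38$ terms over
  $\F_3^4$ \textup{(\cite{ghst,eegkr})}.
\end{itemize}
\end{lemma}

We also record the standard device for passing to a subgroup.

\begin{lemma}\label{l:sub}
Suppose that $\rho\beta_1\dotsb\beta_t$ is a subsequence of a zero-sum-free
sequence $\alpha$, and that the $\beta_i$ are nonempty, with sums in a subgroup
$H$. Then the sequence $\beta:=\sigma(\beta_1)\dotsb\sigma(\beta_t)$ is
zero-sum-free, and each $H$-coset meeting $\Sigma(\rho)$ contains at least
$|\Sigma(\beta)|\ge t+1$ elements of $\Sigma(\alpha)$.
\end{lemma}

\begin{proof}
A zero sum in $\beta$ would give one in $\alpha$, and
$\Sigma(\rho)+\Sigma(\beta)\subseteq\Sigma(\alpha)$.
\end{proof}

\section{An isoperimetric inequality}\label{s:iso}

The first lemma expresses the well-known fact that the edge-connectivity of a
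connected Cayley graph equals its degree; compare~\cite{mad}. Its use for
subsequence sums is due to Pixton~\cite{pix}.

\begin{lemma}\label{l:osc}
Let $A,Y\subseteq G$ and $\lambda\ge0$, with $\partial_A(y)\le\lambda$ for all
$y\in Y$. Let $H\le G$ and $H':=H+\langle Y\rangle$. For an $H'$-coset $C$,
let $\omega(C)$ be the difference between the largest and the smallest of the
numbers $|A\cap(g+H)|$, $g\in C$. Then $\sum_C\omega(C)\le\lambda$.
\end{lemma}

\begin{proof}
First let $Z$ be a set of nonzero elements generating a group $F$. We claim
that $e(B):=\sum_{z\in Z}\partial_B(z)\ge|Z|$ for every nonempty proper subset
$B\subset F$. Choose $B$ minimizing $e(B)$ and, subject to this, $|B|$. Then
$|B|\le|F|/2$, and we can assume that $0\in B$. For $b\in B$, the sets $B$ and
$B+b$ meet and do not cover $F$. Since
  $$ e(B\cap(B+b))+e(B\cup(B+b))\le2e(B), $$
minimality gives $B+b=B$. Hence $B$ is a subgroup, and
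$e(B)=|B||Z\setminus B|\ge|Z\setminus B|+|B|-1\ge|Z|$.

Now assume, as we may, that $H'\ne H$, and let $Z$ be the set of nonzero images
of elements of $Y$ in $H'/H$. For $i\ge1$, let $B_i\subseteq G/H$ consist of
the cosets containing at least $i$ elements of $A$. Then
$\sum_i\partial_{B_i}(z)\le\lambda$ for each $z\in Z$. For each $C$, there are
$\omega(C)$ values of $i$ such that $B_i$ meets $C/H$ in a nonempty proper
subset. Summing over $z$ and using the claim, we get
$|Z|\sum_C\omega(C)\le|Z|\lambda$.
\end{proof}

Pixton obtained the conclusion of the next proposition assuming that a part of
$Y$ generates a subgroup whose order and index both exceed $\lambda$; this is
the first case of our proof. We need a hypothesis that depends on the group
alone.

\begin{proposition}\label{p:iso}
Let $Y$ generate $G$, and let $\lambda$ be an integer with
$1\le\lambda<|G|/\exp(G)$. If $A\subseteq G$ satisfies
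$\partial_A(y)\le\lambda$ for all $y\in Y$, then
  $$ \min\{|A|,|G\setminus A|\}\le\lambda^2. $$
\end{proposition}

\begin{proof}
Let $H$ be maximal among the subgroups of order at most $\lambda$ generated by
subsets of $Y$. Pick $y\in Y\setminus H$, and put
  $$ H':=H+\langle y\rangle,\quad h:=|H|,\quad m:=[H':H],\quad q:=[G:H']. $$
Then $hm>\lambda$ by maximality, and $hq=|G|/m>\lambda$ since $m\le\exp(G)$.
For an $H'$-coset $C$, let $\mu(C)$ be the number of mixed $H$-cosets in $C$,
and define $\omega(C)$ as above. Apply Lemma~\ref{l:osc} to the pairs of
subgroups $(0,H)$, $(H,H')$, $(0,H')$, and $(H',G)$. The first two give
\begin{equation}\label{e:budget}
  \sum_C\mu(C)\le\lambda,\qquad\sum_C\omega(C)\le\lambda.
\end{equation}
The last two show that at most $\lambda$ of the cosets $C$ are mixed, and that
any two of the numbers $|A\cap C|$ differ by at most $\lambda$.

Suppose that $q>\lambda$. Then some $C$ is not mixed, and passing to the
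complement we can assume it empty. Every $C$ now contains at most
$\lambda<hm$ elements of $A$, so none is full, and $|A|\le\lambda^2$.

Suppose next that $q\le\lambda$. Call $C$ \emph{good} if $\mu(C)<m$ and
$\omega(C)<h$. At most $\lambda/h<q$ cosets have $\omega(C)=h$. Therefore, if
there are no good cosets, then some coset has $\mu(C)=m$, so that
$m\le\lambda$; moreover, $q\le\lambda/h+\lambda/m$. In this case
$|G|\le\lambda(m+h)\le2\lambda^2$, and we are done.

Otherwise, choose a good coset $C$ minimizing $\mu(C)\omega(C)$, and write
$\mu:=\mu(C)$, $\omega:=\omega(C)$. Some $H$-coset in $C$ is not mixed, and we
can assume it empty. Then no $H$-coset in $C$ is full, so that
$|A\cap C|\le\mu\omega$ and $|A|\le q\mu\omega+(q-1)\lambda$. It remains to
show that
\begin{equation}\label{e:goal}
  q\mu\omega\le\lambda(\lambda-q+1).
\end{equation}
This is clear if $\mu\omega\le1$, so let $\mu\omega\ge2$. Each of the other
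$q-1$ cosets has a larger value of $\omega$, or else a larger value of $\mu$,
or else the same values of both. Let $i$, $j$, and $l$ be the numbers of cosets
of these three kinds. By~\eqref{e:budget},
  $$ \lambda\ge\omega(1+l)+(\omega+1)i,\qquad \lambda\ge\mu(1+l)+(\mu+1)j. $$
In view of the symmetry of these inequalities, we can assume that $\mu\ge2$.
Then $\lambda-i\ge\omega(1+i+l)\ge i$ and $\lambda-j-l\ge\mu(1+j)+l$, whence
\begin{align*}
  \lambda(\lambda-q+1)&=(\lambda-i)(\lambda-j-l)-i(j+l)\\
    &\ge\mu\omega(1+i+l)(1+j)-ij\ \ge\ \mu\omega(q+ij)-ij.
\end{align*}
This proves~\eqref{e:goal}.
\end{proof}

\section{Sequences not concentrated in a subgroup}\label{s:spread}

Following an idea that goes back to Erd\H os and Heilbronn~\cite{eh}, we
estimate the number of sums contributed by a single term. If $\beta=\beta'b$,
$A=\Sigma(\beta)$, and $A'=\Sigma(\beta')$, then
$(A+b)\setminus A\subseteq(A'+2b)\setminus(A'+b)$, and therefore
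\begin{equation}\label{e:inc}
  \partial_A(b)\le|A|-|A'|.
\end{equation}

\begin{proposition}\label{p:spread}
Let $2\le\kappa\le x$ be integers, and let $\alpha$ be a zero-sum-free sequence
over $G$ of length $n=x+\kappa-2$. Suppose that every proper subgroup of $G$
misses at least $\kappa-1$ terms of $\alpha$. If $|G|\ge\kappa\exp(G)$ and
$|G|>\kappa n$, then $|\Sigma(\alpha)|\ge\kappa x$.
\end{proposition}

\begin{proof}
For $L\le G$, put $s(L):=\max\{1,\kappa/[G:L]\}$ and
$u(L):=\lceil s(L)\rceil$. Notice that $s(L')\le[L':L]s(L)$ and
$u(L')\le[L':L]u(L)$ whenever $L\le L'$. The proposition is the case $L=G$,
$\beta=\alpha$, $v=\kappa$ of the following assertion.

\smallskip
\emph{Let $\beta$ be a zero-sum-free sequence over $L$, let $v$ be an integer
with $1\le v\le u(L)$, and put $y:=|\beta|+2-v$. Suppose that every subgroup
$M\le L$ misses at least $v-u(M)$ terms of $\beta$. Then}
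\begin{itemize}
\item[(i)] $|\Sigma(\beta)|\ge vy$ \emph{if $y\le\kappa$;}
\item[(ii)] $|\Sigma(\beta)|\ge s(L)y$ \emph{if $v=u(L)$ and $y\le x$.}
\end{itemize}
\smallskip

We use induction on $|\beta|$. For $y\le\kappa$, (ii) follows from (i), so we
only treat (ii) when $y>\kappa$. In (i), the case $y\le0$ is trivial, and if
$1\le y<v$, then we can interchange $v$ and $y$. For $v=1$, partial sums give
the result. Thus we assume that $y\ge v\ge2$.

We can also assume that the terms of $\beta$ generate $L$. Indeed, the subgroup
$M$ that they generate has $u(M)\ge v$. In (i) we replace $L$ with $M$. In (ii)
we have $M=L$, as otherwise $u(M)\le\lceil v/2\rceil<v$.

\smallskip
\emph{Case 1: some $M\le L$ misses exactly $v-u(M)\ge1$ terms.}
Write $\beta=\beta_0\rho$, where $\beta_0$ consists of the terms in $M$. The
induction hypothesis applies to $M$, $\beta_0$, and $u(M)$, with the same value
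of $y$. Hence $|\Sigma(\beta_0)|$ is at least $u(M)y$ in (i), and at least
$s(M)y$ in (ii).

Let $M'$ be the stabilizer of $\Sigma(\rho)+M$, and let $j$ be the number of
terms of $\beta$ outside $M'$; thus $j\ge v-u(M')$. The image of $\Sigma(\rho)$
in $L/M'$ has trivial stabilizer, and so does the image of $\Sigma(\rho')$ for
each subsequence $\rho'$ of $\rho$. Consequently, each of the $j$ terms
enlarges this image when they are added one by one, and $\Sigma(\rho)$ meets at
least $(j+1)[M':M]$ cosets of $M$. By Lemma~\ref{l:sub}, in (i) we get
  $$ |\Sigma(\beta)|\ge(j+1)u(M')y\ge(j+u(M'))y\ge vy. $$
In (ii) we get $|\Sigma(\beta)|\ge(j+1)s(M')y$. This suffices if $M'=L$, and
also if $u(M')=1$, as then $j+1\ge v\ge s(L)$. There is no other possibility:
if $M'\ne L$, then the image of $\Sigma(\rho)$ is a proper subset of $L/M'$, so
$[L:M']\ge j+2$, and $u(M')\ge2$ would give
  $$ v\ge s(L)=s(M')[L:M']>(u(M')-1)(j+2)\ge u(M')+j\ge v. $$

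\smallskip
\emph{Case 2: there is no such subgroup.}
Now the hypothesis survives the deletion of any term of $\beta$. Let $w:=v$ in
(i), and $w:=s(L)$ in (ii), so that $v-1<w\le v$. Put $A:=\Sigma(\beta)$ and
suppose that $|A|<wy$. By induction, deleting a term leaves at least $w(y-1)$
sums. Thus $|A|>(v-1)^2$, and~\eqref{e:inc} gives $\partial_A(b)\le v-1$ for
every term $b$. Since
  $$ |L|/\exp(L)\ge\kappa/[G:L]>v-1, $$
Proposition~\ref{p:iso} yields $|A|\ge|L|-(v-1)^2$. Notice also that
$[G:L](v-1)\le\kappa-1$.

In (i), from $|G|>\kappa n\ge2\kappa(\kappa-1)$ we get $|L|>2\kappa(v-1)$, and
then
  $$ |A|\ge2\kappa(v-1)+1-(v-1)^2=\kappa v+(\kappa-v)(v-2)\ge vy. $$
In (ii), we have
  $$ [G:L]\,|A|\ge|G|-(\kappa-1)^2\ge\kappa n+1-(\kappa-1)^2=\kappa x, $$
that is, $|A|\ge s(L)x$. Both conclusions contradict $|A|<wy$.
\end{proof}

\section{Disjoint zero sums in vector spaces}\label{s:vs}

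Throughout this section,
  $$ V:=\F_p^r,\quad r\ge3,\qquad Q:=p^{r-1},\qquad c:=r(p-1). $$
For a sequence $\beta$ over $V$, let $t(\beta)$ be the largest number of
pairwise disjoint blocks in $\beta$. Let $N_t$ be the largest length of a
sequence with $t(\beta)\le t$.

We begin with a covering lemma, proved by the group-ring method
of~\cite{ols,peng}.

\begin{lemma}\label{l:cover}
Suppose that every proper subspace of $V$ misses at least $c$ terms of $\beta$,
or that $p=2$ and the terms of $\beta$ span $V$. Then every $v\in V$ is a
subsequence sum of $\beta$, and the length of a shortest such subsequence,
averaged over $v$, is at most $c/2$.
\end{lemma}

\begin{proof}
It suffices to find a subsequence $\gamma$ with $|\gamma|\le c$ and
$\Sigma(\gamma)=V$, since complementary subsequences of $\gamma$ represent $v$
and $\sigma(\gamma)-v$. For $p=2$ take a basis. In general, let $\gamma$ be a
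maximal subsequence such that the product $P$ of the elements $1-X^a$, over the
terms $a$ of $\gamma$, is nonzero in the group ring
$\F_p[V]\cong\F_p[z_1,\dotsc,z_r]/(z_1^p,\dotsc,z_r^p)$. Any product of $c+1$
such factors vanishes. Hence $|\gamma|\le c$, and if $|\gamma|=c$, then $P$ is
invariant under all translations. The same is true if $|\gamma|<c$, since $P$
is invariant under the unused terms, and these span $V$. Thus the support of
$P$, which lies in $\Sigma(\gamma)$, is the whole of $V$.
\end{proof}

We call a pair $(T,\ell)$ a \emph{rule} for $V$ if every sequence over $V$ with
more than $T$ terms contains a block of length at most $\ell$. For instance,
$(c,c+1)$ is a rule by Lemma~\ref{l:known}~(i). Every rule gives the recurrence
\begin{equation}\label{e:rec}
  N_0=c,\qquad N_t\le\max\{T,N_{t-1}+\ell\}.
\end{equation}
A random $s$-dimensional subspace contains a given nonzero vector with
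probability $1/u_s$, where
  $$ u_s:=(p^r-1)/(p^s-1). $$
Hence a rule $(T,\ell)$ for $\F_p^s$ yields the rule $(Tu_s,\ell)$ for $V$.

Rules of the following kind, and the strategy of removing short blocks first,
were used by Bhowmik and Schlage-Puchta~\cite{bsp3,bsp}. We include the proofs
since the constants matter.

\begin{lemma}\label{l:rules}
The following pairs are rules:
\begin{itemize}
\item[(i)] $(4p-3,2p-1)$ and $(6p-4,(3p-1)/2)$ for $\F_p^3$, with $p$ odd;
\item[(ii)] $(9,4)$ for $\F_3^3$;
\item[(iii)] $(3p^2-4p-4,p)$ for $\F_p^3$, with $p\ge7$;
\item[(iv)] $(2Q-1,2)$, $(Q,3)$, and $(\lfloor2\sqrt Q\rfloor,4)$ for
  $\F_2^r$; also, $(r+1,4)$ for $\F_2^r$ with $r\in\{4,5\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta$ be a sequence of length $n$ over $\F_p^3$, and let $P(z)$ be an
integer combination of the polynomials $\binom zi$ with $i<n-3(p-1)$. Then
  $$ \sum_{\gamma}(-1)^{|\gamma|}P(|\gamma|)\equiv0\pmod p, $$
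where $\gamma$ runs over the sets of positions in $\beta$ with zero sum.
Indeed, this is the alternating sum over $\{0,1\}^n$ of a polynomial of degree
less than $n$. Thus, if $P(0)\not\equiv0$, then some block $\gamma$ has
$P(|\gamma|)\not\equiv0$.

(i) Let $n=4p-2$. If there are no blocks shorter than $2p$, then all blocks are
minimal, so their lengths lie in $[2p,3p-2]$. The choice $P=\binom zp-2$ gives
a contradiction.

Let $n=6p-3$. Taking $P=(1-z^{p-1})(\binom zp-2)(\binom zp-4)$, we find a block
of length $p$, $3p$, or $5p$. In the last case, apply $P=1-z^{p-1}$ to $5p-1$ of
its terms; the resulting block, or its complement in the block of length $5p$,
has length $p$ or $3p$. Finally, a block of length $3p$ is not minimal, and so
splits into two blocks.

(ii) Let $n=10$, and suppose that all blocks have length at least $5$. If
$\sigma(\beta)=0$, then the lengths are $5$ and $10$, and we take $P=1-z^2$.
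Otherwise they lie in $\{5,6,7\}$, and we take $P=1+\binom z2+\binom z3$.

(iii) Suppose that $\beta$ has no short blocks. Let $h$ and $m$ be the largest
numbers of terms in a subspace of dimension one and two, respectively. Counting
in the planes through a richest line gives $n\le(p+1)m-ph$. By
Lemma~\ref{l:known}~(iii), either $m=3p-3$ and $h\ge p-1$, or $m\le3p-4$. In both
cases $n\le3p^2-4p-4$, unless $h\le2$. But if $h\le2$, then
$n\le2(p^2+p+1)\le3p^2-4p-4$.

(iv) We can assume that the terms form a set $R$ of nonzero vectors, which
gives the first rule. If $|R|>Q$, then $R$ meets $R+a$ for $a\in R$. If
$|R|>2\sqrt Q$, then two subsets of $R$ of size at most $2$ have the same sum.
Lastly, $r+2\le7$ vectors have a two-dimensional space of linear relations, and
its three nonzero elements have total weight at most $14$.
\end{proof}

\begin{corollary}\label{c:N}
For all $t\ge0$ we have:
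\begin{itemize}
\item[(i)] $N_t\le2t+4$ if $V=\F_2^3$;
\item[(ii)] $N_2\le11$ and $N_t\le2t+8$ if $V=\F_2^4$;
\item[(iii)] $N_1\le10$ and $N_t\le3t+8$ if $V=\F_3^3$;
\item[(iv)] $N_t\le\frac72(p-1)+\frac12(3p-1)t$ if $V=\F_p^3$ and $p\ge5$;
\item[(v)] $N_t\le5t+18$ if $V=\F_5^3$, and $N_t\le pt+p^2-1$ if $V=\F_p^3$ and
  $p\ge7$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply~\eqref{e:rec} with the rules of Lemmas~\ref{l:rules}
and~\ref{l:known}~(iv). In (i)--(iii), the successive bounds are
$3,6,8,\dotsc$; then $4,8,11,14,16,\dotsc$; and $6,10,14,17,\dotsc$. For (iv),
the first rule of Lemma~\ref{l:rules}~(i) gives $N_1\le5p-4$, and we continue
with the second one. Part (v) follows from (iv) if $p=5$ and $t\le2$, or if
$p\ge7$ and $t\le2p-5$. For larger $t$ use the rules with $\ell=p$.
\end{proof}

For larger spaces it is convenient to replace the recurrence with a convex
function. We say that a convex, nondecreasing function $\Gamma$ on $[0,\infty)$
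is \emph{admissible} if
  $$ p(t(\beta)+1)\ge\Gamma(|\beta|) $$
for all sequences $\beta$ over $V$. Suppose that
$(T_1,\ell_1),(T_2,\ell_2),\dotsc$ is a finite list of rules with $T_i$
increasing and $\ell_i$ decreasing. We associate with it the continuous
function $\Gamma$ which equals $p$ on $[0,T_1]$ and has slope $p/\ell_i$ from
$T_i$ to the next threshold, or to infinity if there is none. This function is
admissible: if $T_i$ is the last threshold below $|\beta|$, then removing a
block of length at most $\ell_i$ lowers $\Gamma$ by at most $p$, and induction
applies.

We will compare admissible functions with
  $$ \Psi(z):=\max_{0\le q\le Q}\frac{q(z-q)}Q=
     \begin{cases} z^2/(4Q), & 0\le z\le2Q,\\ z-Q, & z\ge2Q.\end{cases} $$
The function $\Psi$ is convex and nondecreasing, has slope at most $1$, and
never exceeds $z^2/(4Q)$.

\begin{lemma}\label{l:odd}
If $p$ is odd and $r\ge4$, then there is an admissible function $\Gamma$ with
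$\Gamma(y)\ge\Psi(y+c/2+2)$ for all $y\ge0$.
\end{lemma}

\begin{proof}
Put $e:=c/2+2$ and $u:=u_3$; notice that $(p^2-1/p)u<Q\le p^2u$. Our list of
rules starts with
  $$ (U_s,D_s):=(s(p-1)u_s,\ s(p-1)+1),\qquad s=r,r-1,\dotsc,3, $$
and continues with
$$
\begin{array}{ll}
  (9u,4),\ (38u_4,3) & \text{if } p=3,\\[2pt]
  (17u,9),\ (32u,5) & \text{if } p=5,\\[2pt]
  ((4p-3)u,2p-1),\ \big((6p-4)u,\tfrac{3p-1}2\big),\ ((3p^2-4p-4)u,p)
     & \text{if } p\ge7.
\end{array}
$$
The associated function $\Gamma$ has final slope $1$. By the convexity of
$\Psi$, it suffices to check that $\Gamma(T)\ge\Psi(T+e)$ at each threshold
$T$.

At $U_r=c$ this follows from $c+e\le2c$ and $c^2\le p^r$. If $4\le s<r$, then
$U_s>(r-1)(p-1)p\ge3e$ and $U_{s+1}<\frac5{12}U_s$. Hence
  $$ \Gamma(U_s)\ge\frac{7pU_s}{12D_{s+1}},\qquad
     \Psi(U_s+e)\le\frac{4U_s^2}{9Q}, $$
and we conclude using the inequality $16s(p-1)D_{s+1}\le21(p^s-1)$, valid for
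$p\ge3$ and $s\ge4$. We are left with the thresholds from $U_3$ on.

For $(p,r)=(3,4)$ we round the thresholds down to $8,18,27,38$; here $e=6$ and
$Q=27$. For $p=3$ and $r\ge5$ we have $u_4=0.325u$ and $e\le0.76u$, and the
estimate above gives $\Gamma(U_4)\ge0.413u$ at $U_4=2.6u$. For $p=5$ we have
$U_4<3.2u$ and $e\le2u$. The resulting bounds are as follows.
$$
\begin{array}{l|ccc|ccc|ccc}
  &\multicolumn{3}{c|}{p=3,\ r=4}&\multicolumn{3}{c|}{p=3,\ r\ge5}
  &\multicolumn{3}{c}{p=5}\\ \hline
  T&18&27&38&6u&9u&12.35u&12u&17u&32u\\
  \Gamma(T)\ge&6.3&10.19&18.4&1.5u&2.8u&5.3u&2.5u&4.5u&12.8u\\
  \Psi(T+e)\le&5.4&10.09&18&1.4u&2.75u&5u&2u&3.7u&11.7u
\end{array}
$$

Finally, let $p\ge7$. Then $e\le p+u\le2u$ and $U_4<(4p-4)u/p$. If $T=\tau u$
with $3p-3\le\tau\le6p-4$, then
  $$ \Gamma(T)\ge\frac{(\tau-4)u}4\ge\frac{(\tau+2)^2u}{4(p^2-1)}
     \ge\Psi(T+e); $$
the middle inequality need only be checked at the two endpoints. At the last
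threshold $T=(3p^2-4p-4)u>2Q$, integrating $1-\Gamma'$ over $[0,T]$ gives
\begin{align*}
  \frac{T+p-\Gamma(T)}u
   &\le1+\frac{(3p-3)^2}{4p-3}+\frac{p(2p-2)}{3p-2}+(p-1)
        +\frac{(3p^2-10p)(p-1)}{3p-1}\\
   &\le1+\Big(\frac{9p}4-2.79\Big)+\Big(\frac{2p}3-0.22\Big)+(p-1)
        +(p^2-4p+2.1)\\
   &=p^2-\frac p{12}-0.91\ <\ \frac Qu-1.
\end{align*}
Therefore $\Gamma(T)\ge T+p+u-Q\ge\Psi(T+e)$.
\end{proof}

\begin{lemma}\label{l:two}
Let $p=2$ and $r\ge5$. Put $T:=6$ if $r=5$, and $T:=\lfloor2\sqrt Q\rfloor$
otherwise, and let $\Gamma$ be associated with the rules $(T,4)$ and $(Q,3)$.
Then
\begin{itemize}
\item[(i)] $\Gamma(y)\ge(2y-Q+5)/3$ for all $y\ge0$;
\item[(ii)] $\Gamma(y)\ge\Psi(y+r/2+2)$ for $0\le y\le Q$;
\item[(iii)] $|\beta|-2t(\beta)\le Q-1$ for every sequence $\beta$ over $V$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $T\le(Q+2)/3$, we have $\Gamma(Q)=2+(Q-T)/2\ge(Q+5)/3$, which implies
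(i). It suffices to check (ii) at $y=T$ and $y=Q$, where it follows from
  $$ (T+r/2+2)^2\le8Q\quad\text{and}\quad
     (Q+r/2+2)^2\le\tfrac43Q(Q+5). $$
For (iii), remove from $\beta$ all zero terms, and pairs of equal terms, until
a set $\beta'$ of $m\le2Q-1$ nonzero vectors remains. By (i),
  $$ |\beta|-2t(\beta)\le m-2t(\beta')\le m+2-\Gamma(m)\le(m+Q+1)/3\le Q. $$
The equality $m-2t(\beta')=Q$ would require $m=2Q-1$, and is impossible by
parity.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Consider a counterexample $(G,\alpha,x)$ with $|G|$ smallest possible. The
terms of $\alpha$ generate $G$, and $G$ has rank $r\ge3$ by Lemma~\ref{l:pwz}.
Put $\kappa:=n+2-x$, so that
  $$ |\Sigma(\alpha)|<\kappa x. $$
Interchanging $x$ and $\kappa$ if $\kappa>x$, and recalling that
$|\Sigma(\alpha)|\ge n+1$, we can assume that $2\le\kappa\le x$. In
particular, $n\ge2\kappa-2$.

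\subsection*{The group is small}
We claim that every proper subgroup misses at least $\kappa-1$ terms of
$\alpha$. The argument extends a reduction made in~\cite{pwz}. Suppose that a
subgroup $L$ of prime index $q$ misses exactly $j\le\kappa-2$ terms. Any
$i\le q-1$ of them have subsequence sums in at least $i+1$ cosets of $L$. If
$j<q$, then Lemma~\ref{l:sub} and the minimality of $G$ give
  $$ |\Sigma(\alpha)|\ge(j+1)x(\kappa-j)\ge\kappa x. $$
If $j\ge q$, then we set $q-1$ of these terms aside. From the others we form at
least $(j-2q+2)/q$ disjoint nonempty subsequences with sums in $L$. Together
with the terms lying in $L$, they give
  $$ |\Sigma(\alpha)|\ge qx\Big(\kappa-j+\frac{j-2q+2}q\Big)
       =x\big(q(\kappa-j-2)+j+2\big)\ge\kappa x. $$
The claim follows.

By Lemma~\ref{l:bsp} we have $|G|\ge\kappa x\ge\kappa\exp(G)$. Hence, by
Proposition~\ref{p:spread},
\begin{equation}\label{e:small}
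  |G|\le\kappa n<2\kappa x.
\end{equation}
Also $\Sigma(\alpha)\ne G$, so $\alpha$ can be extended to a longer
zero-sum-free sequence: $n+1\le\dd(G)$.

Let $p$ be a prime dividing the smallest invariant factor of $G$. Put $K:=pG$
and $t:=\dd(K)$, and apply the notation of Section~\ref{s:vs} to
$V:=G/K\cong\F_p^r$. By Lemma~\ref{l:sub},
\begin{equation}\label{e:Nt}
  n+1\le N_t,\qquad\text{while}\qquad |G|\ge p^r(t+1).
\end{equation}
Since $N_t<(t+1)(c+1)$, it follows from~\eqref{e:small} that
\begin{equation}\label{e:kappa}
  \kappa>p^r/(c+1).
\end{equation}
We have $\exp(K)\le x/p$. Applying Lemma~\ref{l:bsp} to $K$ with $y=x/p$, we get
\begin{equation}\label{e:G}
  |G|\ge(Q/p)\,x\,(pt+2p-x).
\end{equation}
If $K$ is not cyclic, then we can also take $y=|K|/2$. Thus,
\begin{equation}\label{e:dich}
  \begin{cases}
    p(t+1)\le x & \text{if $K$ is cyclic},\\
    t\ge2\ \text{ and }\ |G|\ge2p^rt & \text{otherwise}.
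  \end{cases}
\end{equation}

\subsection*{Three small quotients}
These inequalities, together with Corollary~\ref{c:N}, exclude three spaces
$V$ outright.

Let $V=\F_2^3$. Then $\kappa\ge3$ and $2t+4\ge n+1$. If $x>\kappa$,
then~\eqref{e:G} gives
  $$ |G|\ge2x(\kappa-1)=\kappa n+(x-\kappa)(\kappa-2)>\kappa n. $$
If $x=\kappa$, then $n$ is even, so $2t+4\ge n+2$ and $|G|\ge2\kappa x$. Both
conclusions contradict~\eqref{e:small}.

Let $V=\F_2^4$. Then $\kappa\ge4$. If $K$ is cyclic, then
Lemma~\ref{l:known}~(ii) gives $n+1\le x+2$, that is, $\kappa\le3$. Hence $K$ is
not cyclic, $t\ge2$, and $32t\le\kappa n$. For $t=2,3,4$ we have
$n\le10,13,15$ and $\kappa\le6,7,8$, respectively, so $\kappa n<32t$. Thus
$t\ge5$, and from $9n\le9(2t+7)<32t$ we get $\kappa\ge10$. Now~\eqref{e:G} gives
$|G|\ge4x(\kappa-5)\ge2\kappa x$, a contradiction.

Let $V=\F_3^3$. Then $\kappa\ge4$, so $n\ge6$ and $t\ge1$. If $t=1$, then
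$\kappa n\le5\cdot9<|G|$. Hence $t\ge2$, and from $6n\le6(3t+7)<27(t+1)$ we get
$\kappa\ge7$. If $K$ is cyclic, then $n\le3t+7\le x+4$, that is, $\kappa\le6$.
Therefore $54t\le\kappa n$, and $8(3t+7)<54t$ shows that $\kappa\ge9$.
Now~\eqref{e:G} gives $|G|\ge3x(\kappa-3)\ge2\kappa x$, again a contradiction.

\subsection*{Counting in the cosets}
In all other cases, Lemma~\ref{l:cover} applies to the image $\bar\alpha$ of
$\alpha$ in $V$. This is clear for $p=2$, and for $p$ odd it suffices to show
that $\kappa>c$. If $r\ge4$, then this follows from~\eqref{e:kappa}, as
$c(c+1)\le p^r$. Let $r=3$ and $p\ge5$. If $t=0$, then $n\le3p-4$ and
$\kappa n<\frac92p^2<|G|$. So $t\ge1$, and Corollary~\ref{c:N}~(iv) gives
$n\le\frac52(p-1)(t+1)$. By~\eqref{e:small} and~\eqref{e:Nt},
\begin{equation}\label{e:k3}
  \kappa>\tfrac25\,p(p+1)\ge c.
\end{equation}

For each $v\in V$, fix a shortest subsequence of $\bar\alpha$ with sum $v$. Let
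$l_v$ be its length, and let $t_v$ be the largest number of disjoint blocks
among the remaining $n-l_v$ terms. Put
  $$ M:=\frac1{|V|}\sum_{v\in V}p(t_v+1). $$
By Jensen's inequality,
\begin{equation}\label{e:jensen}
  M\ge\Gamma(n-a)
\end{equation}
whenever $\Gamma$ is admissible and $a\le n$ is at least the average of the
$l_v$. We can always take $a=c/2$.

By Lemma~\ref{l:sub}, the $K$-coset $v$ contains at least $t_v+1$ elements of
$\Sigma(\alpha)$. Hence
\begin{equation}\label{e:M1}
  QM<\kappa x.
\end{equation}
We claim that, moreover,
\begin{equation}\label{e:M2}
  M<\Psi(n+2),\qquad\text{and}\qquad M<n+2-Q\ \text{ if }x\ge Q.
\end{equation}
For $\kappa\le Q$, both assertions follow from~\eqref{e:M1}. For $\kappa>Q$, it
suffices to refute $M\ge n+2-Q$. By Lemma~\ref{l:sub} and the minimality of
$G$, the coset $v$ contains at least $y(t_v+2-y)$ sums for each integer
$y\ge\exp(K)$. Interpolating between two consecutive integers, we can take
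$y=x/p$ at a loss of at most $1/4$. Summing over $v$, we would then obtain
\begin{align*}
  |\Sigma(\alpha)|&\ge(Q/p)\,x\,(M+p-x)-pQ/4\\
    &\ge\kappa x+(Q/p-1)\,x\,(\kappa-Q)-pQ/4\ \ge\ \kappa x,
\end{align*}
since $Q/p\ge p$ and $x>Q$. This proves~\eqref{e:M2}. Four cases remain.

\smallskip
\emph{Case 1: $p$ is odd and $r\ge4$.}
Lemma~\ref{l:odd} and~\eqref{e:jensen} give $M\ge\Psi(n+2)$,
contradicting~\eqref{e:M2}.

\smallskip
\emph{Case 2: $p=2$ and $r\ge5$.}
Let $\Gamma$ be as in Lemma~\ref{l:two}, and let $E$ be the number of distinct
nonzero terms of $\bar\alpha$. If $E\le Q$, then subsequences of $\bar\alpha$
obey the rule $(Q,2)$. Thus~\eqref{e:jensen} stays valid when the slope of
$\Gamma$ beyond $Q$ is raised to $1$, and Lemma~\ref{l:two}~(ii) gives
$M\ge\Psi(n+2)$.

If $E>Q$, then $l_v\le2$ for all $v$, and $l_v\le1$ for more than half of them.
The average of the $l_v$ is $(4Q-2-E)/(2Q)$, so we can take $a=(3Q-3)/(2Q)$. The
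inequality $\Gamma(y)\ge\Psi(y+a+2)$ holds for $y\le Q$ by
Lemma~\ref{l:two}~(ii). It also holds at $y=2Q-4-a$, where
Lemma~\ref{l:two}~(i) gives
  $$ \Gamma(y)\ge Q-2+1/Q=\Psi(2Q-2). $$
By convexity it holds in between, so $M\ge\Psi(n+2)$ if $n+2\le2Q-2$.

Otherwise $x\ge Q$. By Lemma~\ref{l:two}~(iii) we have $n-2t_v\le Q-1+l_v$. If
$n$ is even, then $n-2t_v\le Q$ for all $v$ by parity. If $n$ is odd, then
$n-2t_v\le Q-1$ whenever $l_v\le1$, and $n-2t_v\le Q+1$ for the other $v$.
Either way, $M\ge n+2-Q$. All these conclusions contradict~\eqref{e:M2}.

\smallskip
\emph{Case 3: $p=5$ and $r=3$.}
By Corollary~\ref{c:N}, the function
$\Gamma(y):=\max\{\frac57(y-7),\,y-13\}$ is admissible. It satisfies
$\Gamma(y)\ge\Psi(y+8)$ at $y=18$ and at its break point $y=28$, and therefore
for all $y\ge18$. By~\eqref{e:k3} we have $\kappa\ge13$ and $n\ge24$. Hence
$M\ge\Gamma(n-6)\ge\Psi(n+2)$, contradicting~\eqref{e:M2}.

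\smallskip
\emph{Case 4: $p\ge7$ and $r=3$.}
By Corollary~\ref{c:N}, the functions $\frac{2p}{3p-1}(y-2p+3)$ and $y+p+1-Q$
are admissible. Put
  $$ s:=\frac{2p^3}{3p-1}>\frac23\,Q+\frac29\,p,\qquad\tau:=\frac{7p-5}2. $$
Then~\eqref{e:jensen} with $a=c/2$ gives
\begin{align}
  QM&\ge s(x+\kappa-\tau)=\kappa x+s(s-\tau)-(x-s)(\kappa-s),\label{e:A}\\
  QM&\ge\kappa x+(Q-\kappa)(x-Q)-\tfrac12Q(p-1).\label{e:B}
\end{align}

Suppose that $\kappa\le Q-p+1$. We show that $QM\ge\kappa x$, contrary
to~\eqref{e:M1}. By~\eqref{e:k3} we have $\kappa\ge\tau$, so~\eqref{e:A}
suffices if $\kappa\le s$. If $x\ge3Q/2$, then~\eqref{e:B} suffices. In the
remaining situation $s<\kappa\le x<9s/4$, whence
  $$ (x-s)(\kappa-s)\le\tfrac54\,s(Q-p+1-s)\le s(s-\tau); $$
the last step uses $9s>6Q+2p\ge5Q+9p-5$. So~\eqref{e:A} suffices again.

Therefore $\kappa\ge Q-p+2$. Recall that $n+1\le pt+Q-1$. If $K$ were cyclic,
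then~\eqref{e:dich} would give $\kappa\le Q-p$; hence $|G|\ge2p^3t$. Since
$n\ge2\kappa-2\ge14(p-1)$, Corollary~\ref{c:N}~(iv) yields
  $$ pt>\tfrac23\big(n-\tfrac72(p-1)\big)\ge n/2. $$
Thus $|G|>Qn$, and $\kappa>Q$ by~\eqref{e:small}. But now~\eqref{e:G} gives
  $$ |G|\ge px(\kappa-Q+2p)\ge2\kappa x, $$
contradicting~\eqref{e:small}.

No counterexample exists, and Theorem~\ref{t:main} is proved.

\end{document}
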